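\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\def\R{\mathbb{R}}
\def\F{\mathcal F}
\def\PP{\mathcal P}
\def\HH{\mathcal{H}^{n-1}}
\def\eps{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title{Curvature flow in measurable media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Interfaces in composite materials move through media with discontinuous coefficients. We study mean curvature flow in $\R^n$ with an arbitrary bounded measurable forcing term. The mobility may also be measurable, and the surface tension lower semicontinuous. We introduce a notion of solution for which we prove global existence, a comparison principle, and uniqueness for generic initial sets. These solutions satisfy the forced equation in the viscosity sense, and reduce to the level set flow when the medium is regular. The method is to recover the motion from two monotone motions, one advancing and one receding. It also shows that weakly converging forcing terms can only slow a front down, compared with the averaged law.
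\end{abstract}

\section{Introduction}\label{secintro}

The subject of this paper is the motion by mean curvature of the boundary of a set $E_t\subset\R^n$, $n\ge2$, in a medium with no regularity. The law of motion is
\begin{equation}\label{eqlaw}
b(x)\,V=g(x)-H,\qquad H=\dive\big(a(x)\nu\big),
\end{equation}
where $\nu$ is the outer normal and $V$ is the velocity in the direction $\nu$. The forcing term $g$ and the inverse mobility $b$ are measurable, the surface tension $a$ is lower semicontinuous, and for some constant $\Lambda$
\begin{equation}\label{eqhyp}
|g|\le\Lambda,\qquad \Lambda^{-1}\le a\le\Lambda,\qquad \Lambda^{-1}\le b\le\Lambda .
\end{equation}
The main case is $a=b=1$, where $H$ is the mean curvature.

Cesaroni, Novaga and Valdinoci \cite{CNV} studied this case for planar curves, and obtained estimates involving only $\|g\|_\infty$. For $g\in L^\infty$ they proved short time existence and uniqueness when the curve is a graph and $g$ is independent of the vertical variable. They left open the problem of solving \eqref{eqlaw} for a general $g\in L^\infty$.

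For Lipschitz forcing, existence and uniqueness up to fattening follow from the level set method \cite{CGG,ES,GGIS,BSS}. This is now known even for crystalline surface tensions \cite{CMNP,GP}, but Lipschitz continuity of $g$ in space is still required. Obstacle problems, which correspond to a special discontinuous forcing, are treated in \cite{ACN,MN}. For rough transport terms or weights there are existence theorems for Brakke and $BV$ solutions, see \cite{TT} and the recent papers \cite{KLT,Ta}. To our knowledge, no theory with a comparison principle is available for general $g\in L^\infty$, even in the plane.

Two examples with $a=b=1$ show the difficulty. First, let
\begin{equation}\label{eqex}
g(x)=\frac{n-1}{|x|}+\sqrt{\big||x|-1\big|}\qquad\text{near the unit sphere.}
\end{equation}
The radius of a ball then solves $\dot R=\sqrt{|R-1|}$. Every ball of radius slightly less than $1$ reaches the unit sphere and can wait there for any length of time. So uniqueness fails among smooth solutions for a whole interval of initial radii, and a selection rule is needed. Second, approximation does not provide such a rule. Any smooth set becomes stationary if $g$ is changed, by a bounded amount, in an arbitrarily thin neighbourhood of its boundary.

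Our rule is that a front moves as fast as the energy balance allows. In Section \ref{secex} we construct the fastest advancing motion $S^+$ and the fastest receding motion $S^-$, which formally solve
\[
bV=\max(g-H,0)\qquad\text{and}\qquad bV=\min(g-H,0).
\]
Solutions of \eqref{eqlaw} are defined by comparison with these two motions. Under assumption \eqref{eqhyp} alone, we prove that every measurable set has a global solution (Theorem \ref{teoex}) and that solutions satisfy a comparison principle (Theorem \ref{teocfr}). In any strictly nested family of bounded sets of finite perimeter, all but countably many have a unique solution. It satisfies an energy estimate and is given by a product formula in $S^+$ and $S^-$ (Theorem \ref{teouni}). The comparison principle is proved without translating the sets in space. It uses translations in time only, and for this reason the regularity of the medium plays no role.

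In Section \ref{seclaw} we show in which sense solutions obey \eqref{eqlaw}. Wherever $a$ and $b$ are continuous, and for any $g$, they satisfy local comparison with $C^1$ fronts of bounded mean curvature which are sub- or supersolutions almost everywhere (Theorem \ref{teoloc}). This is a geometric version of the viscosity property for measurable data of \cite{CCKS}. We deduce that our solutions agree with the level set flow in regular media, and with the solutions of \cite{CNV} in the graph case. For $g\in BV$ they satisfy the equation with the precise values of $g$ (Theorem \ref{teobv}).

In Section \ref{secomo} we turn to the homogenization problem which motivated \cite{CNV}. If $g_k\rightharpoonup g$, with no periodicity assumption, then the limit front can move no faster than $S^+$ and $S^-$ (Theorem \ref{teomo}).

We stress that uniqueness holds in the class of Definition \ref{defsol}. By \eqref{eqex}, it fails among all viscosity solutions. We do not prove regularity of the front, and for a general $g\in L^\infty$ we do not claim that \eqref{eqlaw} holds almost everywhere on it.

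Several of our tools come from earlier work. Variational descriptions of a monotone flow through its arrival time are due to Huisken and Ilmanen \cite{HI} and to Metzger and Schulze \cite{MS}. Monotone flows with an obstacle appear in \cite{Sp}, and De Philippis and Laux \cite{DL} derived convergence of perimeters from one-sided minimality. We use De Giorgi's minimal barriers \cite{BP,BN}, Perron's method \cite{Is}, and a doubling of the time variable reminiscent of \cite{CL}. Related selection rules are known for first order equations \cite{CS} and for scalar ordinary differential equations \cite{Fj}. The reduction of a general front to two monotone motions appears to be new.

\section{Global existence of solutions}\label{secex}

Sets are measurable and are identified up to Lebesgue null sets. Unions and intersections of arbitrary families are essential ones. We let $\spt E$ be the closed set of points $x$ such that $|E\cap B_r(x)|>0$ for all $r>0$, and we write $E\prec F$ if $\dist(\spt E,\spt F^c)>0$. For sets of finite perimeter and $BV$ functions we refer to \cite{AFP}.

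Let $\PP$ be the class of sets of finite perimeter which are bounded or have bounded complement. For $E\in\PP$ we set $P_a(E;B)=\int_{B\cap\partial^*E}a\,d\HH$ and $P_a(E)=P_a(E;\R^n)$, and we write $P$ when $a=1$. Since $a$ is lower semicontinuous, $P_a(\cdot\,;B)$ is lower semicontinuous in $L^1_{\rm loc}$ for open $B$. The energy is
\[
\F(E)=P_a(E)-\int_Eg\quad\text{if $E$ is bounded},\qquad
\F(E)=P_a(E)+\int_{E^c}g\quad\text{otherwise}.
\]
It is invariant under $(E,g)\mapsto(E^c,-g)$. We call this symmetry \emph{duality}.

\subsection{Monotone evolutions}

Let $\tau:\R^n\to[0,+\infty]$ and $A_t=\{\tau\le t\}$. Suppose that $A_t\in\PP$, that $A_t\setminus A_0$ is bounded, and that $P(A_t)$ is locally bounded for $t\ge0$. Then $\min(\tau,T)\in BV_{\rm loc}$ for all $T$, so the approximate gradient $\nabla\tau$ exists a.e.\ on $\{\tau<\infty\}$. By the coarea formula,
\begin{equation}\label{eqcoarea}
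\int_{\{\tau<\infty\}}f(x,\tau(x))\,|\nabla\tau|\,dx\le\int_0^\infty\!\!\int_{\partial^*A_t}f(x,t)\,d\HH dt
\end{equation}
for all Borel $f\ge0$. We set $d_A=b/|\nabla\tau|\in(0,+\infty]$, which plays the role of $bV$.

\begin{definition}\label{defexp}
Such a family $A$ is an \emph{expansion} if
\begin{equation}\label{eqexp}
\F(G\cup A_t)+\int_{A_t\setminus G}d_A\,dx\le\F(G)
\end{equation}
for all $t\ge0$ and all $G\in\PP$ containing $A_0$. A family $Z$ is a \emph{contraction} if $Z^c$ is an expansion for the forcing $-g$.
\end{definition}

Formally, \eqref{eqexp} says that $bV\le g-H$ in the region swept by the front. For a contraction, with $d_Z=d_{Z^c}$, it becomes
\begin{equation}\label{eqcon}
\F(G\cap Z_t)+\int_{G\setminus Z_t}d_Z\,dx\le\F(G)\qquad\text{for }G\in\PP,\ G\subset Z_0 .
\end{equation}
Constant families in $\PP$ are both expansions and contractions.

\begin{lemma}\label{lemop}
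Let $A,A'$ be expansions and $s\ge0$. Then $A_{s+t}$, $A_{\min(t,s)}$ and $A_t\cup A'_t$ are expansions. If $A_0'=A_s$, so is the family equal to $A_t$ for $t\le s$ and to $A'_{t-s}$ for $t\ge s$.
\end{lemma}

\begin{proof}
The approximate gradients of two functions agree a.e.\ on a set where their difference is constant. The first two claims follow at once. For the last one, apply \eqref{eqexp} to $A$ with the set $G$, and then to $A'$ with the set $G\cup A_s$.

The union has arrival time $\min(\tau,\tau')$. Fix $t>0$ and $G\supset A_0\cup A_0'$, and let $h=t/N$. Add to $G$, one after the other, the sets
\[
A_h,\ A'_h,\ A_{2h},\ A'_{2h},\ \dots,\ A_t,\ A'_t .
\]
Applying \eqref{eqexp} at each step we get
\[
\F(G\cup A_t\cup A_t')+\int_{(A_t\cup A_t')\setminus G}d^h\,dx\le\F(G),
\]
where $d^h=d_A$ if $\lceil\tau/h\rceil\le\lceil\tau'/h\rceil$, and $d^h=d_{A'}$ otherwise. Since $d_A=d_{A'}$ a.e.\ on $\{\tau=\tau'<\infty\}$, we have $d^h\to d_{A\cup A'}$ a.e.\ as $N\to\infty$. We conclude by Fatou's Lemma.
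\end{proof}

\subsection{Estimates and compactness}

For an expansion $A$, a Borel set $B$ and $s<t$, \eqref{eqcoarea} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eqcs}
|B\cap A_t\setminus A_s|^2\le\Lambda\int_{B\cap A_t\setminus A_s}d_A\,dx\ \int_s^tP(A_q;B)\,dq .
\end{equation}
Taking $G=A_s$ in \eqref{eqexp}, we see that $\F(A_t)$ is nonincreasing and
\begin{equation}\label{eqhol}
|A_t\setminus A_s|^2\le\Lambda\big(\F(A_s)-\F(A_t)\big)\int_s^tP(A_q)\,dq .
\end{equation}
The next lemma is based on a density estimate, as in \cite{ATW,LS}.

\begin{lemma}\label{lemden}
There are $r_0,c_0,C>0$, depending only on $n$ and $\Lambda$, with the following property. Let $A$ be an expansion with $A_0\cap B_r(x)=\emptyset$, where $r\le r_0$. If either $|A_t\cap B_{r/2}(x)|\le c_0r^n$ or $t\le c_0r^2$, then $A_t\cap B_{r/4}(x)=\emptyset$. Moreover, every expansion satisfies
\begin{equation}\label{eqdist}
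\dist(y,\spt A_0)\le\omega(t):=C(\sqrt t+t)\qquad\text{for all }y\in\spt A_t .
\end{equation}
\end{lemma}

\begin{proof}
Let $m(\varrho)=|A_t\cap B_\varrho|$, all balls being centred at $x$. For a.e.\ $\varrho<r$, the choice $G=A_t\setminus B_\varrho$ in \eqref{eqexp} gives
\begin{equation}\label{eqball}
P_a(A_t;B_\varrho)+\int_{A_t\cap B_\varrho}d_A\,dx\le\Lambda m'(\varrho)+\Lambda m(\varrho).
\end{equation}
By the isoperimetric inequality, $m^{(n-1)/n}\le C(m'+m)$. If $r_0$ is small the last term can be absorbed, so that $(m^{1/n})'\ge c$ where $m>0$. Thus, for some $c_1>0$, $m(r/4)>0$ implies $m(r/2)>c_1r^n$.

The right-hand side of \eqref{eqball} is at most $Cr^{n-1}$ at all times. Hence \eqref{eqcs} gives $m(r/2)^2\le Ct\,r^{2n-2}$, and the first assertion holds for $c_0$ small. It implies \eqref{eqdist} for $t\le c_0r_0^2$. For larger times we restart the expansion and iterate.
\end{proof}

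\begin{proposition}\label{procomp}
Let $|g_k|\le\Lambda$ and $g_k\rightharpoonup g$ weakly* in $L^\infty$. Let $A^k$ be expansions for $g_k$, with $A^k_0=K$ for all $k$. Then there is an expansion $A$ for $g$ such that, along a subsequence, $|A_t^k\triangle A_t|\to0$ locally uniformly in $t$.
\end{proposition}

\begin{proof}
On a bounded time interval the sets $A_t^k\setminus K$ lie in a fixed ball, by \eqref{eqdist}. By \eqref{eqexp} with $G=K$ the perimeters are bounded, and by \eqref{eqhol} the families are equicontinuous in $L^1$. So a subsequence converges to a continuous nondecreasing family $A_t=\{\tau\le t\}$. To pass to the limit in \eqref{eqexp}, it remains to prove
\begin{equation}\label{eqlsc}
\liminf_k\int_{A_t^k\setminus G}d_{A^k}\,dx\ge\int_Wd_A\,dx,\qquad W:=A_t\setminus G .
\end{equation}

Let $\tau_k$ be the arrival time of $A^k$, and let $T=t+1$. Since $\min(\tau_k,T)-\min(\tau,T)\to0$ in $L^1$, we can choose $\eta_k\downarrow0$ so that the sets
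\[
W_k=W\cap A_t^k\cap\{\tau_k\le\tau+\eta_k\}
\]
satisfy $|W\setminus W_k|\to0$. The perimeters of the sets $A^k_q$ need not converge, so we replace these sets with
\[
\tilde A_q^k=A_q^k\cup A_{(q-\eta_k)^+},
\]
whose arrival time is $\min(\tau_k,\tau+\eta_k)$. By \eqref{eqexp} with $G=A_{(q-\eta_k)^+}$,
\[
P_a(\tilde A_q^k)\le P_a(A_{(q-\eta_k)^+})+\Lambda\,|A_q^k\setminus A_{(q-\eta_k)^+}| .
\]
Therefore the measures $\mu_k=\int_0^TP_a(\tilde A^k_q;\cdot)\,dq$ and $\mu=\int_0^TP_a(A_q;\cdot)\,dq$ satisfy $\limsup\mu_k(\R^n)\le\mu(\R^n)$. Also $\liminf\mu_k(B)\ge\mu(B)$ for open $B$, by lower semicontinuity. Hence $\mu_k\to\mu$ narrowly.

The Lebesgue density of $\mu$ on $W$ is $\rho=a|\nabla\tau|$, and that of $\mu_k$ on $W_k$ is $\rho_k=a|\nabla\tau_k|$. Let $Q\subset W$ be a compact set, null for the singular part of $\mu$, on which $ab$ and $\rho$ are continuous. For $\delta>0$ put $\lambda=1/(\rho+\delta)$. Since $1/\rho_k\ge2\lambda-\lambda^2\rho_k$,
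\[
\int_{Q\cap W_k}d_{A^k}\,dx\ge2\int_{Q\cap W_k}ab\lambda\,dx-\int_Qab\lambda^2\,d\mu_k .
\]
The function $ab\lambda^2\chi_Q$ is upper semicontinuous. Thus the lower limit in \eqref{eqlsc} is at least
\[
\int_Qab\,(2\lambda-\lambda^2\rho)\,dx\ge\int_Q\frac{ab}{\rho+\delta}\,dx .
\]
We let $\delta\to0$ and exhaust $W$ by such sets $Q$, using Lusin's Theorem.
\end{proof}

\subsection{The two monotone semigroups}

A nondecreasing family of sets $(X_t)_{t\ge0}$ is a \emph{barrier} if, for every expansion $A$ and all $s,t\ge0$, $A_0\subset X_s$ implies $A_t\subset X_{s+t}$. Intersections of barriers are barriers. For any set $K$, we let $t\mapsto S_t^+K$ be the smallest barrier containing $K$ at time $0$. We write $S^+_t[g]$ when the forcing has to be specified, and we define
\[
S_t^-[g]K=\big(S_t^+[-g]K^c\big)^c .
\]
Thus $S_t^+K$ increases with $t$ and $S_t^-K$ decreases. Moreover $S_t^-Z_0\subset Z_t$ for every contraction $Z$.

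\begin{lemma}\label{lemS}
The sets $S_t^\pm[g]K$ are nondecreasing in $K$ and in $g$, and:
\begin{itemize}
\item[(a)] $S_0^\pm K=K$ and $S^\pm_{s+t}=S_t^\pm S_s^\pm$;
\item[(b)] if $K\in\PP$, then $S_t^+K$ is the largest expansion starting from $K$, and $S_t^-K$ is the smallest contraction;
\item[(c)] for every $K$, $\dist(x,\spt K)\le\omega(t)$ for all $x\in\spt S_t^+K$.
\end{itemize}
\end{lemma}

\begin{proof}
By duality it suffices to consider $S^+$. Monotonicity in $K$ is clear. Monotonicity in $g$ holds because an expansion remains one when $g$ increases.

(a) The family equal to $K$ at time $0$ and to $\R^n$ afterwards is a barrier, so $S_0^+K=K$. Since $t\mapsto S^+_{s+t}K$ is a barrier, it contains $S_t^+S_s^+K$. Conversely, the family equal to $S_q^+K$ for $q\le s$ and to $S^+_{q-s}S_s^+K$ for $q\ge s$ is a barrier, because expansions can be restarted.

(b) By \eqref{eqdist} and Proposition \ref{procomp}, some expansion $A$ maximizes $\int_0^\infty e^{-t}|A_t\setminus K|\,dt$ among those starting from $K$. Since unions are expansions, $A$ contains all the others. If $A'$ is an expansion with $A'_0\subset A_s$, we can follow $A$ up to time $s$ and continue with $A_s\cup A'_{t-s}$. This is an expansion, hence it is contained in $A$. So $A$ is a barrier, and $A_t=S_t^+K$.

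(c) If $K\cap B_R(x)=\emptyset$ with $R>\omega(t)$, apply (b) and \eqref{eqdist} to $B_R(x)^c$.
\end{proof}

The key property of the two semigroups is that they cannot cross head-on.

\begin{proposition}\label{procross}
Let $K,U$ be any sets. If $K\subset S_s^-U$ and $S_t^+K\subset U$, then $S_t^+K\subset S_s^-U$.
\end{proposition}

\begin{proof}
Let first $A$ be an expansion and $Z$ a contraction, with $A_0\subset Z_r$ and $A_q\subset Z_0$. We add \eqref{eqexp} with $G=Z_r$ to \eqref{eqcon} with $G=A_q\cup Z_r$. The energies cancel, and we get
\[
\int_{A_q\setminus Z_r}(d_A+d_Z)\,dx\le0 .
\]
Hence $A_q\subset Z_r$.

Call a pair $Y\subset Y'$ \emph{closed} if every expansion with $A_0\subset Y$ and $A_q\subset Y'$ satisfies $A_q\subset Y$. For a closed pair,
\begin{equation}\label{eqclosed}
K\subset Y\ \text{ and }\ S_t^+K\subset Y'\qquad\Longrightarrow\qquad S_t^+K\subset Y .
\end{equation}
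Indeed, the family equal to $Y\cap S_q^+K$ for $q\le t$, and to $\R^n$ afterwards, is a barrier.

We have shown that $(Z_r,Z_0)$ is closed for every contraction $Z$. By \eqref{eqclosed}, every contraction with $Z_0\supset S_t^+K$ and $Z_r\supset K$ satisfies $Z_r\supset S_t^+K$. This says that the pair $\big((S_t^+K)^c,K^c\big)$ is closed for the forcing $-g$. We conclude by applying \eqref{eqclosed} to this pair, with the set $U^c$ and the time $s$.
\end{proof}

\subsection{Existence and comparison}

\begin{definition}\label{defsol}
A family of sets $(E_t)_{t\ge0}$ is a \emph{subsolution} of \eqref{eqlaw} if, for all $0\le s\le t$:
\begin{itemize}
\item[(i)] $E_t\subset S_{t-s}^+E_s$;
\item[(ii)] if $E_r\subset U$ for all $r\in[s,t]$, and $E_s\subset S_\eta^-U$ with $\eta\ge0$, then $E_t\subset S^-_{\eta+t-s}U$.
\end{itemize}
It is a \emph{supersolution} if $E^c$ is a subsolution for $-g$, that is:
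\begin{itemize}
\item[(i$'$)] $E_t\supset S_{t-s}^-E_s$;
\item[(ii$'$)] if $E_r\supset L$ for all $r\in[s,t]$, and $E_s\supset S_\eta^+L$ with $\eta\ge0$, then $E_t\supset S^+_{\eta+t-s}L$.
\end{itemize}
It is a \emph{solution} if it is both.
\end{definition}

Conditions (i) and (i$'$) bound the speed of the front. Conditions (ii) and (ii$'$) prevent it from lagging behind a monotone motion.

\begin{remark}\rm
In example \eqref{eqex}, the balls which cross the unit sphere without waiting form an expansion, if we stop them shortly afterwards. This follows from the divergence theorem for the field $x/|x|$. So the balls which wait violate (ii$'$).
\end{remark}

\begin{theorem}\label{teoex}
Assume \eqref{eqhyp}. For every measurable set $K\subset\R^n$ there is a solution $M$ of \eqref{eqlaw} with $M_0=K$, which contains every subsolution starting inside $K$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemS}(a), a family which is a subsolution on two adjacent closed intervals is a subsolution on their union. Also, $t\mapsto S_t^-L$ is a subsolution for every $L$. So a subsolution on $[0,s]$ can always be continued by $S^-$.

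Let $M_t$ be the union of the sets $E_t$ over all subsolutions with $E_0\subset K$. Then $M_0=K$, and $M$ inherits (i) and (ii). Continuing $M|_{[0,s]}$ by $S^-_{t-s}M_s$ gives a subsolution, which is contained in $M$. This proves (i$'$).

Let now $L,\eta,s,t$ be as in (ii$'$), and set
\[
E_r=M_r\cup S^+_{\eta+r-s}L,\qquad r\in[s,t].
\]
Then $E_s=M_s$, and $E$ satisfies (i). To check (ii), suppose that $E_r\subset U$ on $[r_1,r_2]\subset[s,t]$ and that $E_{r_1}\subset S_\zeta^-U$. Since $M$ is a subsolution,
\[
L\subset M_{r_2}\subset S^-_{\zeta+r_2-r_1}U .
\]
As $S^+_{\eta+r_2-s}L\subset U$, Proposition \ref{procross} gives $E_{r_2}\subset S^-_{\zeta+r_2-r_1}U$. Thus $E$ is a subsolution on $[s,t]$. We precede it by $M$ and continue it by $S^-$. By maximality $E_t\subset M_t$, which is (ii$'$).
\end{proof}

The comparison principle rests on an elementary fact about planar sets.

\begin{lemma}\label{lemplane}
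Let $\Omega\subset(0,\infty)^2$ be an open set containing a square $(0,\delta)^2$. Suppose that, whenever $\Omega$ contains a segment $\{t_1\}\times[s_1,s_2]$, it contains the open triangle
\begin{equation}\label{eqtri}
\{(t,s):\ 0<t-t_1<s-s_1,\ s<s_2\}.
\end{equation}
Suppose that the same holds with the two variables exchanged. Then $(T,T)\in\Omega$ for all $T>0$.
\end{lemma}

\begin{proof}
Assume that $(T,T)\notin\Omega$. Let $\Phi(t,s)=t+s+N(t-s)^2$ with $N>8T/\delta^2$, and let $(t_0,s_0)$ minimize $\Phi$ on the closed set
\[
\{(t,s)\in[0,\infty)^2:\ \max(t,s)\ge\delta\}\setminus\Omega .
\]
The minimum is at most $2T$, so $|t_0-s_0|<\delta/2$ and $t_0,s_0>0$. Every point of $(0,\infty)^2$ with a smaller value of $\Phi$ lies in $\Omega$.

Write $D\Phi(t_0,s_0)=(\alpha,\beta)$. Then $\alpha+\beta=2$, and by symmetry we may assume $\alpha\ge1$. Fix $\vartheta>0$ with $\vartheta|\beta|\le1/2$, and for small $\eps>0$ set
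\[
t_1=t_0-\eps,\qquad s_1=s_0-(1+\vartheta)\eps,\qquad s_2=s_0+\vartheta\eps .
\]
At the endpoints of $\{t_1\}\times[s_1,s_2]$, the linear part of $\Phi-\Phi(t_0,s_0)$ equals $-(2+\vartheta\beta)\eps$ and $-(\alpha-\vartheta\beta)\eps$. Both values are at most $-\eps/2$, so the segment lies in $\Omega$. But the triangle \eqref{eqtri} contains $(t_0,s_0)$, a contradiction.
\end{proof}

We shall also need to compare approximate solutions. For $h>0$, we call $E$ an \emph{$h$-subsolution} if, for all $s\le t$ and every $U$ containing $E_r$ for all $r\in[s,t]$,
\[
E_t\subset S^+_{t-s+h}E_s\qquad\text{and}\qquad E_t\subset S^-_{(t-s-h)^+}U .
\]
We define $h$-supersolutions by duality. A subsolution is an $h$-subsolution for every $h$.

\begin{proposition}\label{prohcfr}
Let $g_1\le g_2$ and $K\prec L$. For each $h>0$, let $E^h$ be an $h$-subsolution for $g_1$ with $E_0^h=K$, and let $F^h$ be an $h$-supersolution for $g_2$ with $F_0^h=L$. Then, for every $T>0$, $E^h_T\subset F^h_T$ when $h$ is small enough.
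\end{proposition}

\begin{proof}
Let $\Omega$ be the set of points of $(0,\infty)^2$ having a neighbourhood on which $E_t^h\subset F_s^h$ for all $h$ below some threshold. By Lemma \ref{lemS}(c) and its dual, $\Omega$ contains a square $(0,\delta)^2$.

Suppose that $\{t_1\}\times[s_1,s_2]\subset\Omega$. By compactness, for small $h$ we have $E^h_{t_1}\subset F_s^h$ for all $s\in[s_1,s_2]$. If $0\le t-t_1\le s-s_1-2h$ and $s\le s_2$, it follows that
\[
E_t^h\subset S^+_{t-t_1+h}[g_1]E^h_{t_1}\subset S^+_{s-s_1-h}[g_2]E^h_{t_1}\subset F_s^h .
\]
So $\Omega$ contains the triangle \eqref{eqtri}. Likewise, if $[t_1,t_2]\times\{s_1\}\subset\Omega$, then for $0\le s-s_1\le t-t_1-2h$ and $t\le t_2$ we get
\[
E_t^h\subset S^-_{t-t_1-h}[g_1]F^h_{s_1}\subset S^-_{s-s_1+h}[g_2]F^h_{s_1}\subset F_s^h .
\]
Hence Lemma \ref{lemplane} applies.
\end{proof}

Taking families independent of $h$, we obtain the comparison principle.

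\begin{theorem}\label{teocfr}
Assume \eqref{eqhyp} for two forcing terms $g_1\le g_2$. Let $E$ be a subsolution for $g_1$ and $F$ a supersolution for $g_2$. If $E_0\prec F_0$, then $E_t\subset F_t$ for all $t\ge0$.
\end{theorem}

\subsection{Uniqueness}

Because of fattening, uniqueness cannot hold for all initial sets, even in a homogeneous medium. We prove that it holds generically, as it does for the level set flow.

\begin{theorem}\label{teouni}
Assume \eqref{eqhyp}. Let $K_\lambda$ be bounded sets, indexed by an open interval, with $K_\lambda\prec K_\mu$ for $\lambda<\mu$. For all $\lambda$ outside a countable set the following holds. If $K=K_\lambda$ has finite perimeter, there is exactly one solution $E$ with $E_0=K$. It satisfies
\begin{equation}\label{eqest}
\F(E_t)\le\F(K),\qquad |E_t\triangle E_s|\le C\sqrt{|t-s|}\qquad\text{for }s,t\in[0,T],
\end{equation}
where $C$ depends only on $n,\Lambda,K,T$. Moreover
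\begin{equation}\label{eqtrot}
E_t=\lim_{m\to\infty}\big(S^-_{t/m}S^+_{t/m}\big)^mK\qquad\text{in }L^1 .
\end{equation}
\end{theorem}

\begin{proof}
Let $M^\mu$ be the solution from $K_\mu$ given by Theorem \ref{teoex}. For each rational $q>0$ the function $\mu\mapsto|M_q^\mu|$ is finite and monotone. Let $\lambda$ be a continuity point of all these functions. By Theorem \ref{teocfr}, every solution starting from $K_\lambda$ equals $M^\lambda$ at rational times.

Fix $h>0$. Set $L_0=K$, and let $L_j=S_h^+L_{j-1}$ for odd $j$ and $L_j=S_h^-L_{j-1}$ for even $j$. Define $E_t^h=L_{\lfloor2t/h\rfloor}$. We claim that $E^h$ is an $h$-subsolution. The number of steps of either kind in $(s,t]$ differs from $(t-s)/h$ by at most $1$, so $E^h_t\subset S^+_{t-s+h}E^h_s$. Suppose now that $E^h_r\subset U$ on $[s,t]$. During this interval an even step turns an inclusion in $S_\eta^-U$ into an inclusion in $S^-_{\eta+h}U$, while an odd step preserves it by Proposition \ref{procross}. This proves the claim. In the same way $E^h$ is an $h$-supersolution.

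By Proposition \ref{prohcfr}, if $\lambda'<\lambda<\lambda''$ then $M_q^{\lambda'}\subset E_q^h\subset M_q^{\lambda''}$ for small $h$. Hence $E_q^h\to M_q^\lambda$ in $L^1$ for all rational $q$.

By Lemma \ref{lemS}(b), each step is an expansion or a contraction, so the energy never increases. Up to time $T$ all the sets lie in a fixed ball. Therefore their perimeters and the total drop of energy are bounded. By \eqref{eqhol} and its dual,
\[
|L_j\triangle L_{j-1}|^2\le Ch\big(\F(L_{j-1})-\F(L_j)\big).
\]
Summing and using the Cauchy--Schwarz inequality, we get $|E_t^h\triangle E_s^h|\le C\sqrt{|t-s|+h}$. So $E^h$ converges, locally uniformly in time, to a family $\bar E$ satisfying \eqref{eqest} and \eqref{eqtrot}.

Finally, let $E$ be any solution starting from $K$. For rational $q<t$ we have $E_q=\bar E_q$, and therefore $S^-_{t-q}\bar E_q\subset E_t\subset S^+_{t-q}\bar E_q$. By \eqref{eqhol} and its dual, $|E_t\triangle\bar E_q|\le C\sqrt{t-q}$. Letting $q\to t$ gives $E_t=\bar E_t$.
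\end{proof}

For instance, if $u_0$ is Lipschitz and tends to $+\infty$ at infinity, almost every set $\{u_0<\lambda\}$ has a unique evolution.

\section{The evolution law}\label{seclaw}

We now relate Definition \ref{defsol} to equation \eqref{eqlaw}. We state the results for subsolutions; those for supersolutions follow by duality.

\subsection{Comparison with regular fronts}

Let $O$ be a bounded open set on which $a$ and $b$ are continuous. The forcing term is still only measurable. Let $\phi\in C^1(O)$ satisfy $D\phi\ne0$, and assume that, in the sense of distributions,
\[
H_\phi:=\dive\xi\in L^\infty(O),\qquad\text{where }\xi:=a\,\frac{D\phi}{|D\phi|}.
\]
Fix smooth open sets $O_1\Subset O_2\Subset O_3\Subset O$.

\begin{lemma}\label{lemcal}
Let $G\in\PP$ and $L=O_2\cap\{\phi>\ell\}$. If $D=G\cap L$ lies in a compact subset of $O_2$, then
\begin{equation}\label{eqcal}
\F(G\setminus D)+\int_D(H_\phi-g)\,dx+\int_{L\cap\partial^*G}(a-\xi\cdot\nu_G)\,d\HH\le\F(G).
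\end{equation}
\end{lemma}

\begin{proof}
By mollification, the Gauss--Green formula holds for continuous fields with bounded divergence. Suppose that $\HH(\partial^*G\cap\{\phi=\ell\})=0$, and let $Y$ be the integral of $a$ over the points of $O_2\cap\{\phi=\ell\}$ where $G$ has density one. Then
\[
P_a(G\setminus D)=P_a(G)-P_a(G;L)+Y,\qquad
\int_DH_\phi\,dx=\int_{L\cap\partial^*G}\xi\cdot\nu_G\,d\HH-Y,
\]
and \eqref{eqcal} holds with equality. This covers all but countably many $\ell$. For the others we approximate $\ell$ from above and use lower semicontinuity.
\end{proof}

Fix $\gamma>0$, and for $\ell\in\R$ define
\begin{equation}\label{eqU}
U_\ell=O_3^c\cup\big(O_3\cap\{\phi\le\ell-\gamma\}\big)\cup\big(O_1\cap\{\phi\le\ell\}\big)\in\PP .
\end{equation}

\begin{lemma}\label{lemstep}
Let $p\ne0$ and $\delta\ge0$ satisfy $bp/|D\phi|+H_\phi\ge g+\delta$ a.e.\ in $O_3$. There is $\eta>0$ such that, for all $\ell\in\R$ and $q\in[0,\eta]$:
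\begin{itemize}
\item[(a)] if $p<0$, then $O_1\cap S_q^-U_\ell\subset\{\phi\le\ell+pq\}$;
\item[(b)] if $p>0$ and $\delta>0$, then $O_1\cap S_q^+U_\ell\subset\{\phi\le\ell+pq\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\eta=\gamma/(2|p|)$, and let $Z_q=U_\ell\setminus(O_2\cap\{\phi>\ell+pq\})$, stopped at time $\eta$. The region removed lies in $O_1$, and there $d_Z=b|p|/|D\phi|\le H_\phi-g$. The last integral in \eqref{eqcal} is nonnegative, so \eqref{eqcon} holds. Thus $Z$ is a contraction and $S^-_qU_\ell\subset Z_q$.

(b) Let $A_q=S^+_{\min(q,\eta)}U_\ell$, which is an expansion, and let $\tau$ be its arrival time. On $O_2$ define
\[
\sigma=\frac{\phi-\ell}{p},\qquad w=(\sigma-\tau)^+,\qquad D_q=A_q\cap\{\sigma>q\}.
\]
We have to show that $w=0$. By \eqref{eqdist} and \eqref{eqU}, if $\eta$ is small, the sets $D_q$ lie in a compact subset of $O_2$, and $\sigma\le m:=C\omega(\eta)$ on $A_\eta\cap O_2$. Also $D_q\cap A_0=\emptyset$ and $\int_0^\infty\chi_{D_q}\,dq=w$. Set
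\[
\Gamma_q=O_2\cap\{\sigma>q\}\cap\partial^*A_q,\qquad
e=\int_0^\infty\!\!\int_{\Gamma_q}(a-\xi\cdot\nu)\,d\HH dq\in[0,\infty).
\]
We add \eqref{eqexp} with $G=A_q\setminus D_q$ to \eqref{eqcal} with $G=A_q$, and integrate in $q$. This gives
\begin{equation}\label{eqe}
e\le\int w\,(g-H_\phi-d_A)\,dx .
\end{equation}

To bound $d_A$ from below, choose a smooth function $k>0$ so close to $b/(a|D\sigma|^2)$ on $\overline O_2$ that
\[
2\sqrt{abk}-ka|D\sigma|\ge\frac{b}{|D\sigma|}-\frac\delta2=\frac{bp}{|D\phi|}-\frac\delta2 .
\]
We use \eqref{eqcoarea}, write $a=(a-\xi\cdot\nu)+\xi\cdot\nu$, and apply the Gauss--Green formula to $k(\sigma-q)^+\xi$:
\begin{align*}
\int w\,ka|\nabla\tau|\,dx
&\le\int_0^\infty\!\!\int_{\Gamma_q}k(\sigma-q)\,a\,d\HH dq\\
&\le Cme+\int_0^\infty\!\!\int_{D_q}\big(ka|D\sigma|+(\sigma-q)\dive(k\xi)\big)\,dx\,dq\\
&\le Cme+\int w\,\big(ka|D\sigma|+Cm\big)\,dx .
\end{align*}
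Here $C$ is independent of $\ell$ and $\eta$. Since $d_A\ge2\sqrt{abk}-ka|\nabla\tau|$, \eqref{eqe} yields
\[
(1-Cm)\,e\le\Big(Cm-\frac\delta2\Big)\int w\,dx .
\]
For small $\eta$ this forces $w=0$.
\end{proof}

\begin{theorem}\label{teoloc}
Let $O$ and $\phi$ be as above, and let $\theta\in C^1([t_1,t_2])$ satisfy, for all $t$,
\begin{equation}\label{eqsuper}
b\,\frac{\theta'(t)}{|D\phi|}+H_\phi\ge g\qquad\text{a.e.\ in }O .
\end{equation}
Let $E$ be a subsolution with $E_{t_1}\cap O\subset\{\phi\le\theta(t_1)\}$. Suppose that, for some $O'\Subset O$ and $\gamma>0$,
\begin{equation}\label{eqlat}
E_t\cap(O\setminus O')\subset\{\phi\le\theta(t)-2\gamma\}\qquad\text{for all }t\in[t_1,t_2].
\end{equation}
Then $E_t\cap O\subset\{\phi\le\theta(t)\}$ for all $t\in[t_1,t_2]$.
\end{theorem}

\begin{proof}
Take $O_1\supset O'$. It is enough to prove the inclusion with $\theta_\eps(t)=\theta(t)+2\eps(t-t_1)$ in place of $\theta$, for every $\eps>0$. Let $s$ be the supremum of the times up to which it holds. By (i) and Lemma \ref{lemS}(c), it holds at time $s$.

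Suppose that $s<t_2$, and let $\ell=\theta_\eps(s)$ and $p_0=\theta'(s)$. Then $E_s\subset U_\ell$. By (i) and Lemma \ref{lemstep}(b), for $t>s$ close to $s$,
\[
E_t\cap O_1\subset\{\phi\le\ell+(p_0^++\eps)(t-s)\}.
\]
If $p_0<0$, this inclusion and \eqref{eqlat} show that $E_r\subset U_{\ell+\eps(t-s)}$ for all $r\in[s,t]$. We can then use (ii) and Lemma \ref{lemstep}(a) with $p=p_0$. So, whatever the sign of $p_0$,
\[
E_t\cap O_1\subset\{\phi\le\ell+(p_0+\eps)(t-s)\}\subset\{\phi\le\theta_\eps(t)\}
\]
for $t>s$ close to $s$. Together with \eqref{eqlat}, this contradicts the definition of $s$.
\end{proof}

In particular, a regular solution with continuous and nonvanishing speed is the only solution, whatever the forcing term.

\begin{corollary}
Let $a,b$ be continuous, and let $\phi\in C^1(\R^n)$ tend to $+\infty$ at infinity. Fix a sign, and suppose that $D\phi\neq0$ and $\pm b/|D\phi|+H_\phi=g$ near $\{0\le\pm\phi\le T\}$. Then every solution with $E_0=\{\phi<0\}$ satisfies $E_t=\{\phi<\pm t\}$ on $[0,T]$.
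\end{corollary}

\begin{proof}
Suppose that this holds at time $s$. Let $\theta(t)=\pm t$, $O=\{|\phi-\theta(s)|<4\gamma\}$ and $O'=\{|\phi-\theta(s)|<3\gamma\}$, with $\gamma$ small. By Lemma \ref{lemS}(c), condition \eqref{eqlat} and its dual hold on a time interval whose length is independent of $s$. Theorem \ref{teoloc} and its dual give the two inclusions there.
\end{proof}

Let $\Sigma(E)$ be the closure of $\{(x,t):x\in\spt E_t\}$. Applying Theorem \ref{teoloc} in a small cylinder, with a suitable constant added to $\theta$, we obtain a pointwise statement.

\begin{corollary}\label{corstrict}
Let $E$ be a subsolution and $t_0>0$. If \eqref{eqsuper} holds near $(x_0,t_0)$, the restriction of $\phi(x)-\theta(t)$ to $\Sigma(E)$ cannot have a strict local maximum at $(x_0,t_0)$.
\end{corollary}

\subsection{The Lipschitz case}

Let $a\in C^1$. We say that a smooth front \emph{touches} a closed set $\Sigma$ at $(x_0,t_0)\in\Sigma$, $t_0>0$, if it is the level set of a smooth function $\Phi$, with $D\Phi\ne0$, whose restriction to $\Sigma$ has a local maximum there. Its velocity and curvature are $V=-\Phi_t/|D\Phi|$ and $H=\dive(aD\Phi/|D\Phi|)$, evaluated at $(x_0,t_0)$.

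Such a front can be replaced by one with separated variables. Choose coordinates with $x_0=0$ in which the front is the boundary of $\{x_n\le f(x',t)\}$, with $Df(0,t_0)=0$. Set
\[
\psi(x')=f(x',t_0)+\eps|x'|^2,\quad \phi(x)=x_n-\psi(x'),\quad \theta(t)=V(t-t_0)+C_\eps(t-t_0)^2 ,
\]
with $C_\eps$ large. Then $\phi(0)=\theta(t_0)=0$, $H_\phi(0)=H+O(\eps)$, and for some $c>0$
\begin{equation}\label{eqsep}
\phi(x)-\theta(t)\le-c\,\big(|x|^2+|t-t_0|^2\big)\qquad\text{on $\Sigma$, near }(0,t_0).
\end{equation}
Indeed, Taylor's formula gives this with $x'$ in place of $x$ on the right, and locally $x_n^2\le C(|\phi-\theta|+|x'|^2+|t-t_0|^2)$.

If $b$ and $g$ are continuous near $x_0$, Corollary \ref{corstrict} now shows that
\begin{equation}\label{eqvisc}
b(x_0)V+H\le g(x_0)
\end{equation}
for every front touching $\Sigma(E)$ at $(x_0,t_0)$.

\begin{proposition}\label{prolip}
Let $a,Da,b,g$ be Lipschitz. Let $u$ be the viscosity solution of
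\begin{equation}\label{eqlevel}
b\,u_t=|Du|\Big(\dive\Big(a\frac{Du}{|Du|}\Big)+g\Big)
\end{equation}
with bounded and uniformly continuous initial datum $u_0$. If $E$ is a solution with $\{u_0>0\}\subset E_0\subset\{u_0\ge0\}$, then
\[
\{u(\cdot,t)>0\}\subset E_t\subset\{u(\cdot,t)\ge0\}\qquad\text{for all }t\ge0 .
\]
\end{proposition}

\begin{proof}
We claim that $\chi_{\Sigma(E)}$ is a viscosity subsolution of \eqref{eqlevel}. For test functions with nonzero gradient this is \eqref{eqvisc}. It remains \cite{BG,Gi} to show that $\Phi_t\le0$ at a local maximum $(x_0,t_0)\in\Sigma(E)$ of $\chi_{\Sigma(E)}-\Phi$ at which $D\Phi=0$ and $D^2\Phi=0$. By (i) and Lemma \ref{lemS}(c), there are points $(x_\eta,t_0-\eta)\in\Sigma(E)$ with $|x_\eta-x_0|\le\omega(\eta)$. Hence
\[
0\le\Phi(x_\eta,t_0-\eta)-\Phi(x_0,t_0)=-\eta\,\Phi_t(x_0,t_0)+o(\eta),
\]
and the claim follows.

By Lemma \ref{lemS}(c), the slice of $\Sigma(E)$ at time $0$ is $\spt E_0$. The function $\chi_{\{u\ge0\}}$ is the largest upper semicontinuous subsolution lying initially below $\chi_{\{u_0\ge0\}}$, see \cite{GGIS,BSS}. So $\Sigma(E)\subset\{u\ge0\}$. The other inclusion follows by duality.
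\end{proof}

\subsection{The $BV$ case}

We denote by $g^\vee$ and $g^\wedge$ the approximate upper and lower limits of $g$. If $g\in BV_{\rm loc}$, they coincide $\HH$-a.e.\ outside the jump set of $g$, although $g$ may be nowhere continuous.

\begin{theorem}\label{teobv}
Let $a=b=1$ and $g\in L^\infty\cap BV_{\rm loc}$. There is a set $N$ with $\HH(N)=0$ such that the following holds for every solution $E$ and every $x_0\notin N$. A smooth front touching $\Sigma(E)$ at $(x_0,t_0)$ satisfies $V+H\le g^\vee(x_0)$. One touching $\Sigma(E^c)$ satisfies $V+H\le-g^\wedge(x_0)$.
\end{theorem}

\begin{proof}
By duality it suffices to prove the first inequality. If $f\in BV_{\rm loc}$, then $|Df|(B_r(x))=o(r^{n-1})$ at $\HH$-a.e.\ Lebesgue point $x$ of $f$, by \cite[Theorem 2.56 and Lemma 3.76]{AFP}. Let $N$ contain the exceptional sets of all the functions $(g-\lambda)^+$ with $\lambda$ rational.

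Suppose that $x_0\notin N$ and $V+H>\lambda>g^\vee(x_0)$, with $\lambda$ rational. Take $\phi,\theta$ as in \eqref{eqsep}, with $V+H_\phi(0)>\lambda$. The function $f=(g-\lambda)^+$ has Lebesgue value $0$ at the origin. Let $f_r(x')$ be the essential supremum of $f(x',\cdot)$ on $(-r,r)$, and let $B_r'$ denote a ball of $\R^{n-1}$. By slicing,
\[
\int_{B_r'}f_r\,dx'\le\frac1{2r}\int_{B_{2r}}f\,dx+|Df|(B_{2r})=o(r^{n-1}).
\]
Since $f$ is bounded, $f_r(r\,\cdot)\to0$ in $L^n(B_1')$.

We look for $\phi_r(x)=\phi(x)-r^2\zeta(x'/r)$ such that $H_{\phi_r}=H_\phi+f_r$ for $|x'|<r$. As $D\psi(0)=0$, this equation has the form
\[
-\Delta\zeta=f_r(r\,\cdot)+R_r(\zeta)\qquad\text{in }B_1' .
\]
Here $R_r(0)=0$, and $R_r$ has Lipschitz constant $O(r)$ from the unit ball of $W^{2,n}(B_1')\subset C^1(\overline{B_1'})$ to $L^n(B_1')$. For small $r$, the Calder\'on--Zygmund estimate and the contraction principle give a solution $\zeta_r$ with zero boundary values, and $\|\zeta_r\|_{C^1}\to0$.

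For small $r$ and $|t-t_0|\le r$ we thus have
\[
\frac{\theta'(t)}{|D\phi_r|}+H_{\phi_r}\ge\lambda+f_r\ge g\qquad\text{a.e.\ in }B_r,
\]
and $|\phi_r-\phi|=o(r^2)$. By \eqref{eqsep}, Theorem \ref{teoloc} applies to $\phi_r$ and $\theta-cr^2/8$ on $[t_0-r,t_0+r]$, with $O=B_r$ and $O'=B_{r/2}$. Since $(0,t_0)\in\Sigma(E)$, it gives $\phi_r(0)\le-cr^2/8$. This contradicts $\phi_r(0)=o(r^2)$.
\end{proof}

\subsection{The graph case}

Let $n=2$ and $a=b=1$, and let $g=g(x)$ be independent of the vertical variable $y$. For periodic data, the solutions constructed in \cite{CNV} are functions $u$ on $\R\times[0,T]$, with $u_t,u_x,u_{xx}$ bounded, such that
\begin{equation}\label{eqgraph}
u_t=\frac{u_{xx}}{1+u_x^2}+g(x)\sqrt{1+u_x^2}\qquad\text{a.e.}
\end{equation}

\begin{proposition}
For any such $u$, every solution with $E_0=\{y<u(x,0)\}$ satisfies $E_t=\{y<u(x,t)\}$ for $t<T$.
\end{proposition}

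\begin{proof}
The difference quotients of $u$ in time solve uniformly parabolic linear equations with bounded coefficients. By the interior estimate of \cite{KS}, $u_t$ is locally H\"older continuous in the parabolic metric, with some exponent $\alpha\in(0,1)$. In particular, for each $t\in(0,T)$, \eqref{eqgraph} holds for a.e.\ $x$.

By Lemma \ref{lemS}(c), $y-u$ is bounded above on $\Sigma(E)\cap\{t<T\}$. Suppose that it is positive somewhere. For $0<\gamma\ll\eps\ll1$, the function
\[
y-u(x,t)-\frac{\eps}{T-t}-\gamma\sqrt{1+x^2}
\]
attains a positive maximum $m$ on this set, at a point $(x_0,y_0,t_0)$ with $t_0>0$. Let
\begin{align*}
\phi(x,y)&=y-u(x,t_0)-\gamma\sqrt{1+x^2}-\gamma(x-x_0)^2,\\
\theta(t)&=m+\frac{\eps}{T-t}+u_t(x_0,t_0)(t-t_0)+C|t-t_0|^{1+\alpha/2}.
\end{align*}
For $C$ large, the H\"older continuity of $u_t$ and Young's inequality show that $\phi-\theta$ has a strict local maximum on $\Sigma(E)$ at this point. By \eqref{eqgraph}, inequality \eqref{eqsuper} holds near it, since $\gamma\ll\eps$. This contradicts Corollary \ref{corstrict}. The opposite inclusion follows by duality.
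\end{proof}

\section{A homogenization bound}\label{secomo}

Let $|g_k|\le\Lambda$ and $g_k\rightharpoonup g$ weakly* in $L^\infty$. An example is $g_k(x)=f(kx)$ with $f$ periodic, as in \cite{CNV}, where $g$ is the average of $f$. We keep $a$ and $b$ fixed, and $S^\pm$ refers to the limit forcing $g$.

\begin{theorem}\label{teomo}
Let $E^k$ be solutions of \eqref{eqlaw} with forcing $g_k$.
\begin{itemize}
\item[(a)] If $E_0^k=K\in\PP$ for all $k$, then $|E_t^k\setminus S_t^+K|\to0$ and $|S_t^-K\setminus E_t^k|\to0$ for all $t$.
\item[(b)] Let $a\in C^1$, and let $b$ and $g$ be continuous. Let $\Sigma$ be the set of cluster points of sequences $z_k\in\Sigma(E^k)$, with $k\to\infty$ along any subsequence. Then every smooth front touching $\Sigma$ satisfies $bV\le\max(g-H,0)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{procomp} and Lemma \ref{lemS}(b),
\begin{equation}\label{equsc}
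\big|S_t^+[g_k]K\setminus S_t^+K\big|\to0\qquad\text{for all }K\in\PP .
\end{equation}
Together with (i) and duality, this gives (a).

To prove (b), suppose that a front touching $\Sigma$ at $(0,t_0)$ has $V>0$ and $bV+H>g$. Take $\phi,\theta$ as in \eqref{eqsep}. We can choose $p\in(0,V)$ and $r>0$ so that Lemma \ref{lemstep}(b) applies with $O_i=B_{ir}$ and $\gamma=cr^2/2$. Fix $s<t_0$ close to $t_0$, and $q\in(t_0-s,\eta]$ such that $\theta(s)+pq<0$. Let $U=U_{\theta(s)}$. By \eqref{eqsep}, $E_s^k\subset U$ for large $k$.

By Lemma \ref{lemstep}(b), $S_q^+U$ does not meet some ball $B_\varrho$, with $\varrho\le r_0$. By \eqref{equsc} and Lemma \ref{lemden}, $S_q^+[g_k]U$ does not meet $B_{\varrho/4}$ for large $k$. By (i), the same is true of $E_t^k$ for all $t\in[s,s+q]$. This contradicts $(0,t_0)\in\Sigma$.
\end{proof}

\begin{remark}\rm
Part (b) and its dual say that, in the viscosity sense, the limit velocity lies between $0$ and the averaged velocity $(g-H)/b$. Both extremes occur: the first by the freezing example of the Introduction, and the second for $g_k=g$.

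Part (a) explains the selection made in Definition \ref{defsol}. If a solution contains its initial set $K\in\PP$ at all times, it equals $S_t^+K$ by (i) and (ii$'$). It therefore contains every limit of evolutions of $K$ with approximate forcing terms.
\end{remark}

\end{document}
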